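# The orders of the Whitehead products $[\iota_n,\alpha]$ in all stable stems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ be a 2-primary element of any stable stem $k\ge1$. We prove that for large $n$ the order of $[\iota_n,\alpha]$ equals the order of $\alpha$ on the bottom cell of a stunted projective spectrum, unless $n=2^j-c$ with $1\le c\le k+1$. The latter order is periodic in $n$. Exceptions arise only from root invariants, and every root invariant of a multiple of $\eta$ gives one. As an application we evaluate fifteen entries left open in Mukai's tables.

## 1. Introduction

Everything is localized at 2. We write $\pi_k$ for the stable $k$-stem, identify it with $\pi_{n+k}(S^n)$ for $n\ge k+2$, and use Toda's names for its elements.

### Previous results

The order of $[\iota_n,\alpha]$ was determined for $\alpha=\iota$ by Adams [A] and for $\alpha=\nu$ by Mahowald [Ma1, Ma3]. Mahowald [Ma4] treated the image of $J$ and the $\mu$-family. Golasiński and Mukai [GM] treated the stems $k\le13$.

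The most extensive result I know is Mukai's main theorem [Mu], which also uses work of Nomura. It tabulates the order for generators through the 27-stem. Counting pairs (element, residue of $n$ mod 16), thirty of its entries are undecided, beginning with $\sigma^2$ for $n\equiv7,8$. One further entry was conditional on a Toda bracket, which Miyauchi and Mukai [MM] have since computed.

Mukai's entries are periodic in $n$, apart from small $n$ and the values $n=2^i-3,\ 2^i-5,\ 2^i-7$. Mahowald and Ravenel [MR] related root invariants to the EHP sequence by means of James periodicity. Periodicity alone, however, cannot distinguish $n=2^j-c$ from $n=2^jm-c$ with $m\ge3$ odd.

### New results

For $m\in\mathbb Z$, let $P_m$ be the Thom spectrum of $m\xi$, where $\xi$ is the canonical line bundle over $\mathbb{RP}^\infty$. Let $P_m^{m'}$ be its $m'$-skeleton. For $\alpha\in\pi_k$ let
$$\alpha[m]\in\pi_{m+k}(P_m)$$
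denote $\alpha$ on the bottom cell. Its order is a stable invariant of the finite complex $P_m^{m+k+1}$. It depends only on $m$ mod $2^{\phi(k+1)}$, where $\phi(r)=\#\{1\le i\le r: i\equiv0,1,2,4 \bmod 8\}$.

Let $\lambda:S^{-1}\to P_m$ be the compatible maps of Lin's theorem. Recall that $\alpha\in\pi_k$ is a *root invariant* of $\theta\in\pi_e$, written $\alpha\in R(\theta)$, if $\alpha[e-k-1]=\lambda\theta\ne0$.

If $\alpha[n]=0$ then $[\iota_n,\alpha]=0$, by (2.1) below. Our main theorem concerns the converse.

**Theorem A.** *For every $k\ge1$ there is an integer $n_0(k)$ such that the following hold for all $n\ge n_0(k)$ and all $\alpha\in\pi_k$.*

1. *If none of $n+1,\dots,n+k+1$ is a power of 2, then $[\iota_n,\alpha]$ and $\alpha[n]$ have the same order. Moreover, every element of $\pi_{n+k}$ desuspends to $S^n$.*
2. *Let $n=2^j-c$ with $1\le c\le k+1$, and suppose $\alpha[n]\neq0$. If $[\iota_n,\alpha]=0$, then $\alpha\in R(\theta)$ for some $\theta\in\pi_{k+1-c}$. Conversely, if $\alpha\in R(\theta)$ for some $\theta\in\pi_{k+1-c}$ divisible by $\eta$, then $[\iota_n,\alpha]=0$.*

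Mukai's three exceptional sequences correspond to $\theta=\eta,\eta^2,\eta^3$.

**Theorem B.** *Let $\alpha\in\pi_k$ and $r$ be as in the table. Let $n\equiv r \pmod{16}$, and suppose $n$ is not of the form $2^j-16+r$.*

| $\alpha$ | $\sigma^2$ | $\eta^*$ | $\eta\eta^*$ | $\nu^*$ | $\nu^*$ | $\bar\sigma$ | $\bar\kappa$ | $\sigma^3$ | $\nu\bar\sigma$ | $\nu\bar\kappa$ | $\nu\bar\kappa$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $r$ | 7, 8 | 6 | 5 | 4 | 5 | 4 | 2 | 0, 1, 3 | 1, 2 | 0 | 1 |
| order | 2 | 2 | 2 | 8 | 2 | 2 | 8 | 2 | 2 | 8 | 2 |

1. *For all sufficiently large such $n$, the product $[\iota_n,\alpha]$ has the stated order.*
2. *For $(\alpha,r)=(\sigma^2,7),(\sigma^2,8),(\eta^*,6),(\nu^*,5)$, this holds for all such $n\ge k+2$.*

All fifteen entries are undecided in [Mu].

We do not estimate $n_0(k)$, and we do not decide every case $n=2^j-c$. For large $n$ outside those cases, Theorem A reduces Mukai's other fifteen entries to finite stable calculations, which we do not carry out.

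The main new step is Case 3 of Proposition 4.1. There the Tate diagonal obstructs a class near the cell $2^jm-1$ from lifting far past the cell $2^j(m-1)-1$. Kuhn [K2] used the same natural map as an obstruction in nonrealization problems. The idea of letting $n$ converge 2-adically comes from the theory of the root invariant; see [MR] and [R, §1.5].

## 2. Quoted results

Cohomology has coefficients in $\mathbb F_2$, and $A$ is the Steenrod algebra. Put $\operatorname{Tor}(V)=\operatorname{Tor}^A_{*,*}(\mathbb F_2,V)$. Put $\mathcal P=\mathbb F_2[x^{\pm1}]=\operatorname{colim}H^*P_m$.

**(2.1) The metastable sequence** ([T, Ch. 11], [Ma2], [K1], [R, §1.5]). For $n\ge k+2$ there is an exact sequence
$$\pi_{2n+k}(S^n)\xrightarrow{E^\infty}\pi_{n+k}\xrightarrow{H_n}\pi_{n+k}(P_n)\xrightarrow{\Delta}\pi_{2n+k-1}(S^n),$$
with $\Delta(\alpha[n])=\pm[\iota_n,\alpha]$. The map $H_n$ is induced by the James–Hopf map of spaces $Q_0S^0\to QP_1$, followed by the projection
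$$q:\pi_{n+k}(P_1)\to\pi_{n+k}(P_n).$$

**(2.2) James periodicity.** If $2^{\phi(r)}$ divides $T$, there is a cell-preserving equivalence $P_{m+T}^{m+r+T}\simeq\Sigma^TP_m^{m+r}$.

**(2.3) Lin's theorem** ([L1], [LDMA]). The map $\lambda:S^{-1}\to\operatorname{holim}_MP_{-M}$ is 2-completion. The coefficient of $x^{-1}$ defines a map $\operatorname{res}:\mathcal P\to\Sigma^{-1}\mathbb F_2$, which induces an isomorphism on $\operatorname{Tor}$.

Let $A_r$ be generated by $Sq^1,\dots,Sq^{2^r}$. The splitting lemma of [LDMA, §1] gives, by change of rings,
$$\operatorname{Tor}^{A_r}(\mathbb F_2,\mathcal P)\cong\bigoplus_{T\in2^{r+1}\mathbb Z}\Sigma^{T-1}\operatorname{Tor}^{A_{r-1}}(\mathbb F_2,\mathbb F_2).$$

**(2.4) The Singer construction** ([LR, §5], [AGM]; see also [KM]). For a spectrum $X$ put
$$\mathcal D_dX=\Sigma^{d+1}D_2(\Sigma^{-d}X),$$
where $D_2$ is the quadratic construction. These spectra form a tower $\mathcal D_{d+1}X\to\mathcal D_dX$ with limit $(X\wedge X)^{tC_2}$. The Tate diagonal gives maps $\delta:X\to\mathcal D_dX$, natural in $X$ and compatible in $d$.

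If $X$ is bounded below and of finite type, then $\operatorname{colim}_dH^*\mathcal D_dX$ is the Singer construction $R_+H^*X$, and $\delta^*$ is Singer's evaluation map $\operatorname{ev}$. For every $A$-module $V$, the map $\operatorname{ev}:R_+V\to V$ induces an isomorphism on $\operatorname{Tor}$.

We make this explicit for $X=P_b$. Let $G=C_2\wr C_2$. Let $W$ be its standard two-dimensional representation and $\tau$ the sign of the permutation. Then $\mathcal D_dP_b$ is the Thom spectrum of $1+bW-d\tau$ over $BG$, and
$$H^*BG=\mathbb F_2[z,u,w]/(zu),\qquad z=w_1(\tau),\quad w=w_2(W).$$
The maps that change $d$ or $b$ by one induce multiplication by the Euler class $z$ or $w$. So we write the Thom class as $\Sigma z^{-d}w^b$. In the colimit over $d$ and $b$ the class $u$ dies, and
$$R_+\mathcal P=\Sigma\mathbb F_2[z^{\pm1},w^{\pm1}],\qquad \operatorname{ev}(\Sigma z^iw^a)=Sq^{i+a+1}x^a=\binom{a}{i+a+1}x^{i+2a+1}.\tag{2.5}$$
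Binomial coefficients with negative lower entry are zero.

## 3. Three lemmas

For $e\in\mathbb Z_2$, let $\mathcal P_e$ have a basis element $x^{e+i}$ in each degree $i\in\mathbb Z$, with $Sq^rx^{e+i}=\binom{e+i}{r}x^{e+i+r}$. This is an $A$-module by continuity in $e$.

**Lemma 3.1.** *If $e\notin\mathbb Z$, then $\operatorname{Tor}(\mathcal P_e)=0$.*

*Proof.* Fix a bidegree $(s,t)$. Let $E_s$ be the set of sums of $s$ differences of elements of $\{0,1,2,4,8,\dots\}$. It is a compact subset of $\mathbb Z_2$ contained in $\mathbb Z$. By the May spectral sequence, $\operatorname{Tor}^{A_{r-1}}_{s,t'}(\mathbb F_2,\mathbb F_2)=0$ unless $t'\in E_s$.

Over $A_r$ we have $\mathcal P_e\cong\Sigma^{-e'}\mathcal P$ for any integer $e'\equiv e \pmod{2^{r+1}}$. By (2.3), $\operatorname{Tor}^{A_r}_{s,t}(\mathbb F_2,\mathcal P_e)$ therefore vanishes unless $t+e+1\in E_s+2^{r+1}\mathbb Z_2$. Since $t+e+1$ lies outside the closed set $E_s$, this group vanishes for large $r$. Now take the colimit over $r$. ∎

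The next lemma turns an algebraic statement about colimits into a uniform statement about finite towers.

**Lemma 3.2.** *Let $\psi_M:B_M\to C_M$, $M\ge M_0$, be a map of direct systems of bounded-below $A$-modules of finite type. Assume that the kernel and cokernel of $\operatorname{colim}\psi_M$ have zero $\operatorname{Tor}$. Given integers $g$ and $S\ge0$, there is $M_1$ with the following property.*

*Let $f_M:X_M\to Y_M$, $M_0\le M\le M_1$, be any homotopy commutative map of towers of bounded-below spectra of finite type. Suppose that in cohomology it agrees with the system $(\psi_M)$ in degrees $\le g+S+1$. Then every element of the kernel of $\pi_gX_{M_1}\to\pi_gY_{M_1}$ maps to Adams filtration $>S$ in $\pi_gX_{M_0}$.*

*Proof.* Let $F_M$ be the fibre of $f_M$. Choose maps $F_{M+1}\to F_M$ completing the squares to maps of exact triangles. We obtain compatible exact sequences
$$0\to\operatorname{coker}f_M^*\to H^*F_M\to\Sigma^{-1}\ker f_M^*\to0.$$
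Consider the functors $\operatorname{Tor}_{s,g+s}$ for $0\le s\le S$. They depend only on degrees $\le g+S$. In those degrees the outer terms are $\operatorname{coker}\psi_M$ and $\Sigma^{-1}\ker\psi_M$.

On the outer terms these Tor groups are finite and have colimit zero. So for each $M$ there is $M'>M$, depending only on the algebraic data, such that both outer transition maps from $M$ to $M'$ vanish on these groups.

Put $M''=(M')'$. A class in $\operatorname{Tor}_{s,g+s}(H^*F_M)$ comes from the left-hand term at stage $M'$, and hence dies at stage $M''$. Dually, $F_{M''}\to F_M$ is zero on the Adams $E_2^{s,g+s}$ for $s\le S$. On $\pi_g$ it therefore carries filtration $s$ into filtration $s+1$, for each $s\le S$.

Define $M_1$ by applying $M\mapsto M''$ to $M_0$ a total of $S+1$ times. An element of the stated kernel lifts to $\pi_gF_{M_1}$. The image of this lift in $\pi_gF_{M_0}$ has filtration $>S$, and so does its image in $\pi_gX_{M_0}$. ∎

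**Lemma 3.3.** *Let $c,e,e'$ be integers with $c+e\ge2$ and $e'\ge e$. For all large $M$ the following holds. If $T>M$ and $2^{\phi(M+e')}$ divides $T$, then a periodicity equivalence $P_{T-M}^{T+e'}\simeq\Sigma^TP_{-M}^{e'}$ carries the image of*
$$q:\pi_{T+e-1}(P_1)\to\pi_{T+e-1}(P_{T-c})$$
*into $\lambda\pi_e\subset\pi_{e-1}(P_{-c})$.*

*Proof.* The groups $\pi_{e-1}(P_{-M})$, $M\ge c$, are finite. Their images in $\pi_{e-1}(P_{-c})$ therefore stabilize at the image of the inverse limit. By (2.3) that image is $\lambda\pi_e$. Finally, $q$ factors through $\pi_{T+e-1}(P_{T-M})$. ∎

## 4. Proof of Theorem A

**Proposition 4.1.** *Fix $k\ge1$. For all large $n$ such that none of $n+1,\dots,n+k+1$ is a power of 2, the map $q:\pi_{n+k}(P_1)\to\pi_{n+k}(P_n)$ is zero.*

*Proof.* The group $\pi_{n+k}(P_n)$ is finite. The group and its Adams filtration are determined by $P_n^{n+k+1}$. By (2.2) we can fix $S$, independent of $n$, such that its elements of filtration $>S$ are zero.

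Suppose there are infinitely many counterexamples $n$, and write $N=n+k$. Passing to a subsequence, assume that $N+1$ converges to some $e\in\mathbb Z_2$.

**Case 1: $e\notin\mathbb Z$.** Apply Lemma 3.2 with $B_M=0$, with $C_M$ the part of $\mathcal P_e$ in degrees $\ge-M$, and with $M_0=k+1$ and $g=-1$. Its hypothesis holds by Lemma 3.1, so we obtain $M_1$.

For $N$ far along the sequence, the spectra $X_M=\Sigma^{-N-1}P_{N+1-M}$ and $Y_M=*$ have the required cohomology in the required finite range. Hence $\pi_N(P_{N+1-M_1})\to\pi_N(P_n)$ is zero. For $N\ge M_1$ the map $q$ factors through this map, a contradiction.

Now let $e\in\mathbb Z$, and put $T=N+1-e$. Let $2^j$ be the largest power of 2 dividing $T$. Then $j\to\infty$ along the sequence. Passing to a further subsequence, one of the next two cases holds throughout.

**Case 2: $T=2^j$.** Put $c=k+1-e$, so that $n=2^j-c$. By Lemma 3.3, $\lambda\pi_e\ne0$ in $\pi_{e-1}(P_{-c})$. This forces $e\ge0$ and $c\ge1$. Thus $1\le c\le k+1$, contrary to the assumption on $n$.

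**Case 3: $T\ne2^j$.** Put $L=T-2^j$. This is a *positive* multiple of $2^{j+1}$. Below, $M\ge1$ ranges over a fixed finite interval and $j$ is large. Define
$$d=M+2L-T,\qquad Y_M=\mathcal D_d(P_{L-M}),\qquad X_M=P_{T-3M}.$$
For large $j$ we have
$$1\le L-M\le T-3M,\qquad 0\le d=T+M-2^{j+1}\le N.\tag{4.2}$$

*Step 1: a map of towers.* The bottom cell of $Y_M$ has dimension $1+2(L-M)-d=T-3M+1$. So all maps to $Y_M$ from $P_{L-M}^{T-3M-1}$, or from its suspension, are null. Therefore $\delta:P_{L-M}\to Y_M$ factors, uniquely up to homotopy, through a map
$$f_M:X_M\to Y_M.$$
For the same reason $[X_{M+1},Y_M]\to[P_{L-M-1},Y_M]$ is injective. The naturality and compatibility of $\delta$ then show that the $f_M$ form a homotopy commutative map of towers.

*Step 2: $f_M$ kills every class coming from $P_1$.* Let $y:S^N\to P_{L-M}$ be any stable map. By naturality, $\delta y$ factors through $\delta:S^N\to\mathcal D_dS^N$. The bottom cell of $\mathcal D_dS^N$ has dimension $2N-d+1$, which exceeds $N$ by (4.2). So $\delta y=0$. Since $L-M\ge1$, the image of $\pi_N(P_1)$ in $\pi_N(X_M)$ lies in the kernel of $f_M$.

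*Step 3: the cohomology of $f_M$.* Put $B_M=H^*\mathcal D_M(P_{-M})$ and $C_M=H^*P_{-3M}$. Their colimits are $R_+\mathcal P$ and $\mathcal P$.

The bundles defining $Y_M$ and $\mathcal D_M(P_{-M})$ differ by $LW+(T-2L)\tau$. This virtual bundle has rank $T$ and is divisible by $2^j$. Its Stiefel–Whitney classes therefore vanish in positive degrees below $2^j$. Hence multiplication by $z^{T-2L}w^L$ and by $x^T$ gives isomorphisms
$$B_M\cong H^*(\Sigma^{-T}Y_M),\qquad C_M\cong H^*(\Sigma^{-T}X_M).$$
They commute with the transition maps and with $Sq^r$ for $r<2^j$.

The map $H^*X_M\to H^*P_{L-M}$ is injective, so $f_M^*$ is determined by $\delta^*$. Use the isomorphisms above as identifications. By (2.5), $f_M^*$ kills the multiples of $u$ and sends
$$\Sigma z^iw^a\longmapsto\binom{L+a}{2^j+i+a+1}x^{i+2a+1}.$$

Fix $i$ and $a$, and let $j$ be large. The lower entry lies between $0$ and $2^{j+1}$, and $2^{j+1}$ divides $L$. So modulo 2 the coefficient equals $\binom{a}{2^j+i+a+1}$. This is zero if $a\ge0$. If $a<0$, it equals
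$$\binom{2^j+i}{-a-1}\equiv\binom{i}{-a-1}\pmod 2.$$
Thus, in any fixed range of degrees and for large $j$, the map $f_M^*$ is the map $\psi_M:B_M\to C_M$ induced by
$$\psi:R_+\mathcal P\to\mathcal P,\qquad \psi(\Sigma z^iw^a)=\binom{i}{-a-1}x^{i+2a+1}.$$
This map does not depend on $T$. It is $A$-linear, because each instance of $\psi Sq^r=Sq^r\psi$ follows from the same identity for $f_M^*$, with $M$ and then $j$ large.

*Step 4: $\psi$ satisfies the hypothesis of Lemma 3.2.* It is onto, since $\psi(\Sigma z^iw^{-1})=x^{i-1}$.

The monomials of degree $-1$ in $R_+\mathcal P$ are $\Sigma z^{2h}w^{-h-1}$, $h\in\mathbb Z$. On these, $\operatorname{res}\circ\psi$ takes the value $\binom{2h}{h}$, and $\operatorname{res}\circ\operatorname{ev}$ takes the value $\binom{-h-1}{h}\equiv\binom{2h}{h}$. Hence
$$\operatorname{res}\circ\psi=\operatorname{res}\circ\operatorname{ev}.$$
Both $\operatorname{res}$ and $\operatorname{ev}$ induce isomorphisms on $\operatorname{Tor}$, so $\psi$ does too. Therefore $\operatorname{Tor}(\ker\psi)=0$.

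*Step 5: conclusion.* Choose $M_0\ge1$ with $3M_0\ge k+1-e$, so that $X_{M_0}$ projects to $P_n$. Lemma 3.2, applied to $(\psi_M)$ with $g=e-1$, gives an $M_1$ independent of $T$.

For large $j$, Step 3 shows that the maps $\Sigma^{-T}f_M$, $M_0\le M\le M_1$, have the required cohomology. By Step 2, the image of $q$ then has filtration $>S$. So $q=0$, a contradiction. ∎

**Proof of Theorem A(1).** By Proposition 4.1, $H_n=0$. So in (2.1) the map $\Delta$ is injective and $E^\infty$ is onto. ∎

**Proof of Theorem A(2).** There are finitely many $c$, so fix one. Put $e=k+1-c$ and $T=2^j$. Periodicity equivalences have odd degree on the bottom cell, and we absorb this unit into $\theta$.

If $[\iota_n,\alpha]=0$, then $\alpha[n]$ lies in the image of $q$. For large $j$, Lemma 3.3 gives $0\ne\alpha[-c]=\lambda\theta$ for some $\theta\in\pi_e$. That is, $\alpha\in R(\theta)$.

Conversely, let $\alpha\in R(\eta\theta')$ with $\theta'\in\pi_{e-1}$. Mahowald proved that $[\iota_{T-3},\nu]=0$ [Ma3]. On the other hand $\nu[T-3]\ne0$, because $[\iota_{21},\nu]\ne0$ [Ma1] and the order of $\nu[m]$ has period 8. By (2.1) there is $\beta\in\pi_T$ with $H_{T-3}(\beta)\ne0$.

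Put $c'=\max(c,3)$ and apply Lemma 3.3 to the triple $(c',1,e)$. Under the resulting periodicity equivalence, $H_{T-c'}(\beta)$ is a nonzero element of $\lambda\pi_1$, so it is $\lambda\eta$. Projecting gives $H_n(\beta)=\lambda\eta$.

For large $T$, the class $\theta'$ is represented by a map $S^{T+e-1}\to S^T$. Since $H_n$ is induced by a map of spaces,
$$H_n(\beta\theta')=H_n(\beta)\theta'=\lambda\eta\theta'=\alpha[n].$$
Hence $[\iota_n,\alpha]=0$ by (2.1). ∎

Here is an explicit consequence in infinitely many stems.

**Corollary 4.3.** *If $n$ is as in Theorem A(1) and $8\mid n$, then the order of $[\iota_n,\alpha]$ is at least the order of the image of $\alpha$ in $\pi_k\mathrm{tmf}$.*

*Proof.* The bundle $n\xi$ is string, hence $\mathrm{tmf}$-orientable [AHR]. So the bottom cell splits off $\mathrm{tmf}\wedge P_n\simeq\Sigma^n\mathrm{tmf}\wedge P_0$. ∎

This applies to all the $v_2$-periodic families in the Hurewicz image of $\mathrm{tmf}$ [BMQ].

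## 5. Proof of Theorem B(1)

Put $K_k(m)=\{\alpha\in\pi_k:\alpha[m]=0\}$. In each column of Theorem B, the only $c$ with $1\le c\le k+1$ and $c\equiv-r \pmod{16}$ is $16-r$. By Theorem A(1), it suffices to prove the following.

**Proposition 5.1.** *With the argument of $K$ read modulo 16,*
$$K_{14}(8)=K_{18}(4)=K_{19}(4)=K_{20}(2)=K_{21}(0)=K_{21}(1)=K_{22}(1)=K_{23}(0)=0,$$
$$K_{14}(7)=\langle\kappa\rangle,\quad K_{16}(6)=\langle\eta\rho\rangle,\quad K_{17}(5)=\langle\eta^2\rho,\nu\kappa\rangle,\quad K_{18}(5)=\langle2\nu^*\rangle,$$
$$K_{21}(3)=\langle\eta\bar\kappa\rangle,\quad K_{22}(2)=\langle\eta^2\bar\kappa\rangle,\quad K_{23}(1)=2\pi_{23}.$$

Here angle brackets denote generated subgroups. Stable groups of this kind were tabulated in [Ma2]. We give a counting proof that is valid on entire residue classes.

**Input.** By Theorem A(1) and periodicity, $K_k(m)$ is the kernel of $[\iota_n,-]$ for large non-exceptional $n$ that are 2-adically close to $m$. So an entry "order $2^a$" for $\alpha$ in [Mu, Tables 1 and 2] gives $2^a\alpha\in K_k(m)$ on the corresponding residue class. We use these inclusions, together with $2\pi_k\subset K_k(m)$ for odd $m$.

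**The count.** Consider the Atiyah–Hirzebruch spectral sequence for $\pi_*(P_b)$. The classes on the cell $m$ that are eventually hit form the subgroup $K_*(m)$, whatever $b\le m$ is. Fix a degree $D$. Let $Z(m)\subset\pi_{D-m}$ be the group of permanent cycles on the cell $m$; it contains $K_{D-m}(m)$. Differentials match sources with targets, so
$$\sum_{m>b}\log_2|\pi_{D-m}/Z(m)|=\sum_{m\ge b}\log_2|K_{D-1-m}(m)|.\tag{5.2}$$
For even $D$ we omit the two infinite terms. They correspond under the injective $d^1$ from the cell $D$ to the cell $D-1$.

Suppose we have subgroups $Z'(m)\subset Z(m)$ and $K'(m)\subset K_{D-1-m}(m)$ for which the two sums already agree. Then:

- **(a)** All these inclusions are equalities.
- **(b)** Suppose also that $Z'(m)\subset K_{D-m}(m)$ for all $m>b'$, where $b'\ge b$. Then for $n<b$ the group $K_{D-1-n}(n)$ can be computed in $P_n^{b'}$.

Statement (a) is immediate from (5.2). For (b), a class on a cell $m>b'$ that supports no differential landing in cells $\ge b$ lies in $Z(m)=Z'(m)$. It is then a boundary, so it supports no differential at all.

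*Proof of Proposition 5.1.* In what follows, $D$, $b$ and all cell numbers may be shifted by a common multiple of 16.

We take $Z'(m)$ to be generated by the elements that the input places in $K_{D-m}(m)$, together with the extra permanent cycles stated below. *Sources* lists generators of the nonzero groups $\pi_{D-m}/Z'(m)$. *Targets* lists the groups $K'(m)$ supplied by the input. The notation $m{:}\ \alpha\ (a)$ means cell $m$, generators $\alpha$, and group order $2^a$.

**Degree $D=22$, with $b=7$.** All of $\pi_{14}$ on the cell 8 consists of permanent cycles, since $2\pi_{14}=0$.

- *Sources.* 21: $\eta$ (1); 20: $\eta^2$ (1); 19: $\nu$ (1); 16: $\nu^2$ (1); 14: $\varepsilon$ (1); 13: $\mu$ (1); 12: $\eta\mu$ (1).
- *Targets.* 19: $\eta^2$ (1); 18: $4\nu$ (1); 15: $\nu^2$ (1); 12: $\nu^3$ (1); 11: $\eta\mu$ (1); 10: $4\zeta$ (1); 7: $\kappa$ (1).

Both sums are 7, so (a) gives $K_{14}(7)$. By (b), $K_{21}(0)$ can be computed in $P_0^8$. The bottom cell splits off this complex, whose James period is 16. So $K_{21}(0)=0$.

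**Degree $D=23$, with $b=1$.** Let $\gamma_m:S^m\to P_1^m$ attach the $(m+1)$-cell. Stably, $\gamma_1=2$ kills $\pi_{21}$, and $\gamma_2=0$. The proofs of [Mu, Lemmas 2.9, 2.10, 2.13] give the stable relations
$$\gamma_3(4\bar\zeta)=\gamma_3\bar\sigma=0,\qquad \gamma_4\nu^*=\gamma_4\eta\bar\mu=0,\qquad \gamma_5\bar\mu=0,\qquad \gamma_7(16\rho)=0.$$
These supply extra permanent cycles on the cells $2,3,4,5,6,8$.

- *Sources.* 23: $\iota$ (1); 22: $\eta$ (1); 21: $\eta^2$ (1); 20: $\nu$ (3); 17: $\nu^2$ (1); 16: $\sigma$ (4); 14: $\mu$ (1); 13: $\eta\mu$ (1); 12: $\zeta$ (3); 9: $\kappa$ (1); 8: $\rho,\eta\kappa$ (5); 4: $\bar\zeta$ (2).
- *Targets.* 19: $2\nu$ (2); 15: $\sigma$ (4); 14: $\eta\sigma$ (1); 13: $\nu^3,\eta\varepsilon$ (2); 11: $\zeta$ (3); 7: $\rho,\eta\kappa$ (6); 6: $\eta\rho$ (1); 5: $\eta^2\rho,\nu\kappa$ (2); 3: $\bar\zeta$ (3).

None of the entries used lies in one of Mukai's special congruence classes, such as $22 \bmod 32$ for $\eta\sigma$. Both sums are 24. So (a) gives $K_{14}(8)$, $K_{16}(6)$, $K_{17}(5)$, $K_{18}(4)$, $K_{20}(2)$ and $K_{21}(1)$.

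**Degree $D=24$, with $b=3$.**

- *Sources.* 21: $\nu$ (1); 18: $\nu^2$ (1); 17: $\sigma$ (1); 16: $\pi_8$ (2); 10: $\pi_{14}$ (2); 9: $\rho$ (1); 8: $\pi_{16}$ (2); 6: $\nu^*$ (2); 4: $\bar\kappa$ (2).
- *Targets.* 15: $\pi_8$ (2); 14: $\nu^3,\eta\varepsilon$ (2); 9: $\sigma^2$ (1); 7: $\pi_{16}$ (2); 6: $\eta\eta^*,\eta^2\rho,\nu\kappa$ (3); 5: $2\nu^*$ (2); 3: $2\bar\kappa$ (2).

Both sums are 14, so (a) gives $K_{18}(5)$ and $K_{19}(4)$. Apply (b) with $b'=3$, using $P_0^3\simeq S^0\vee P_1^2\vee S^3$. This gives $K_{22}(1)=2\pi_{22}=0$ and $K_{23}(0)=0$.

**Degree $D=25$, with $b=2$.**

- *Sources.* 25: $\iota$ (1); 24: $\eta$ (1); 22: $\nu$ (2); 19: $\nu^2$ (1); 18: $\sigma$ (4); 17: $\pi_8$ (2); 16: $\pi_9$ (3); 14: $\zeta$ (2); 11: $\kappa$ (1); 10: $\rho$ (5); 9: $\pi_{16}$ (2); 8: $\pi_{17}$ (4); 6: $\bar\zeta$ (2); 5: $\bar\kappa$ (1); 4: $\eta\bar\kappa$ (1).
- *Targets.* 23: $\eta$ (1); 22: $\eta^2$ (1); 21: $2\nu$ (2); 17: $2\sigma$ (3); 15: $\pi_9$ (3); 14: $\eta\mu$ (1); 13: $\zeta$ (3); 9: $2\rho,\eta\kappa$ (5); 7: $\pi_{17}$ (4); 6: $4\nu^*,\eta\bar\mu$ (2); 5: $\pi_{19}$ (4); 4: $4\bar\kappa$ (1); 3: $\eta\bar\kappa$ (1); 2: $\eta^2\bar\kappa$ (1).

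Both sums are 32, so (a) gives $K_{21}(3)$ and $K_{22}(2)$. By (b) with $b'=2$, we get $K_{23}(1)=2\pi_{23}$. ∎

**The excluded values of $n$.** By [MR] and [B, §11], the nonzero elements of $\pi_6,\pi_7,\pi_8$ have root invariants in stems at most 19. So by Theorem A(2), no large $n$ needs to be excluded for
$$(\alpha,r)=(\bar\kappa,2),\ (\sigma^3,0),\ (\sigma^3,1),\ (\nu\bar\sigma,1),\ (\nu\bar\kappa,0).$$
The same sources give $\sigma^3\in R(\eta^2\sigma)$ and $\nu\bar\sigma\in R(\eta\varepsilon)$. So two of the exclusions are necessary: for all large $j$,
$$[\iota_{2^j-13},\sigma^3]=0,\qquad[\iota_{2^j-14},\nu\bar\sigma]=0.$$

## 6. Proof of Theorem B(2)

The elements $\sigma^2,\eta^*,\nu^*$ are detected by $h_3^2,h_1h_4,h_2h_4$. Write $\operatorname{Ext}^s(X)$ for the $s$-line of the Adams $E_2$-term of $X$.

**Lemma 6.1.** *In the four cases of Theorem B(2), $\alpha[n]$ has Adams filtration exactly 2.*

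*Proof.* Shift by a multiple of 16 as before, so that $D=n+k+1$ is 22, 23 or 24. We have $x^{22}=Sq^1x^{21}$, $x^{23}=Sq^8x^{15}$ and $x^{24}=Sq^1x^{23}$. So for $m\le15$, $\operatorname{Ext}^0(P_m)$ vanishes in stem $D$. Hence no Adams differential hits $\operatorname{Ext}^2(P_m)$ in stem $D-1$.

It remains to show that $h_3^2[7]$, $h_3^2[8]$, $h_1h_4[6]$ and $h_2h_4[5]$ are nonzero in $\operatorname{Ext}^2$. We repeat the count of §5 in the algebraic Atiyah–Hirzebruch spectral sequence. The possible sources are the classes $h_i$ on the cells $D+1-2^i$.

If $m\equiv-1 \pmod{2^{i+1}}$, then $x^{m+2^i}=Sq^{2^i}x^m$, and no smaller square hits this class. So $h_i[m]$ and its multiples vanish in $\operatorname{Ext}(P_m)$. Also $h_1h_3[14]$ and $h_3^2[9]$ vanish. Indeed, $\eta\sigma[14]$ and $\sigma^2[9]$ are zero in homotopy by the input of §5, and no Adams differential is available to account for this. After discarding the sources that are boundaries, we have:

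| $D$ | $b$ | sources | known targets |
|---|---|---|---|
| 22 | 7 | $h_0[22],\ h_1[21],\ h_2[19]$ | $h_0^2[21],\ h_1^2[19],\ h_2^2[15]$ |
| 23 | 6 | $h_1[22],\ h_2[20],\ h_3[16],\ h_4[8]$ | $h_0h_2[19],\ h_0h_3[15],\ h_1h_3[14],\ h_0h_4[7]$ |
| 24 | 5 | $h_0[24],\ h_2[21],\ h_3[17],\ h_4[9]$ | $h_0^2[23],\ h_1h_3[15],\ h_3^2[9],\ h_1h_4[7]$ |

In each row the numbers agree, so there are no other targets. ∎

We use the following result of [CLM]; see also [L2]. For $s\le2$, $\operatorname{Ext}^s(P_1)$ is spanned by the classes
$$\hat h_a,\qquad \hat h_ah_b,\qquad \hat h_ah_bh_c,\qquad \hat c_a.$$
Here $\hat h_a\in\operatorname{Ext}^0$ is the homology class $e_{2^a-1}$. The class $\hat c_a\in\operatorname{Ext}^2$ lies in stem $11\cdot2^a-3$. It is represented in the lambda algebra by $(Sq^0)^a(e_2\lambda_3^2)$, and so comes from the $(3\cdot2^a-1)$-skeleton.

By Proposition 5.1 the four products have order at most 2. Suppose one is zero. By (2.1), some $y\in\pi_N(P_1)$ maps to $\alpha[n]$, where $N=n+k>32$ and $N\equiv5,6$ or $7 \pmod{16}$. By Lemma 6.1, $y$ has filtration at most 2.

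- Filtration 0 requires $N=2^a-1$, which is impossible modulo 16.
- Filtration 1 requires $N+2=2^a+2^b$, which forces $N=2^j+6$. Then $n=2^j-8$ and $\alpha=\sigma^2$, or $n=2^j-10$ and $\alpha=\eta^*$. Both are excluded.
- In filtration 2, a class detecting $y$ has nonzero image in $\operatorname{Ext}^2(P_n)$. A class $\hat h_ah_bh_c$ in stem $N$ maps to zero unless $n+1\le2^a\le n+k+1$, which is excluded. The stem of $\hat c_a$ is congruent to $5$, $6$ or $7$ modulo 16 only for $a=3$. Then $N=85$ and $n=71$, and $\hat c_3$ maps to zero because it comes from the 23-skeleton.

Each case is contradictory, so the order is 2. ∎
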